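\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\mdiv}{div}

\title{$p$-harmonic coordinates from a single linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Julin, Liimatainen and Salo that a Riemannian metric of class $C^s$, $s>0$, admits $p$-harmonic coordinates near every point, and that all such coordinates belong to the Zygmund class $C^{s+1}_*$. Existence and regularity both follow from one decay estimate for an equation with constant coefficients. This estimate serves for every $p$ and every $s$, integer or not, and no regularity theorem for nonlinear or variable coefficient equations is used.
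\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

A basic way of proving a regularity statement in Riemannian geometry is to pass to coordinates that solve an elliptic equation. The usual choice is to make each coordinate function harmonic. Such coordinates are one derivative smoother than the metric, they turn the Ricci tensor into an elliptic operator \cite{DK}, and they lead to the sharp regularity of isometries \cite{Taylor}.

In conformal geometry the role of the Laplace equation is taken by the $n$-Laplace equation, $n$ being the dimension. Liimatainen and Salo \cite{LS14} constructed $p$-harmonic coordinates for $C^s$ metrics with $s>1$, and Julin, Liimatainen and Salo \cite{JLS} reached all $s>0$. These coordinates were applied in \cite{LS14, LS16, JLS} to conformal mappings and to local conformal flatness. Our purpose is to give a short and self-contained proof of the theorem behind these applications, \cite[Theorem 1.1]{JLS}. We do not revisit the applications, or the variant for abstract vector fields in \cite[Section 2]{JLS}.

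Let $M$ be a smooth manifold of dimension $n \geq 2$, let $g$ be a continuous Riemannian metric on $M$, and let $1<p<\infty$. A function $u$ is $p$-harmonic if, in local coordinates and with summation over repeated indices, it is a weak solution of
\begin{equation} \label{p_eq}
\partial_j \big( (\det g)^{1/2} \abs{du}_g^{p-2} g^{jk} \partial_k u \big) = 0.
\end{equation}
As in \cite[Theorem 2.1]{JLS}, a coordinate system means a $C^1$ diffeomorphism onto an open subset of $\mR^n$. It is called $p$-harmonic if its components are.

We write $C^s$ for the H\"older spaces, or for $s$ times continuously differentiable functions when $s$ is an integer. The Zygmund space $C^s_*(\mR^n)$ has the norm $\sup_{j \geq 0} 2^{js} \norm{\psi_j(D) f}_{L^\infty}$, where $(\psi_j)$ is a Littlewood--Paley partition of unity. On open sets these spaces are understood locally. For $s>0$ one has $C^s \subset C^s_* \subset C^\sigma$ whenever $0<\sigma<s$, and $C^s = C^s_*$ unless $s$ is an integer. Also, $u \in C^{s+1}_*$ if and only if $\nabla u \in C^s_*$. See \cite[Chapter 13]{Taylor3}.

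The theorem is stated in \cite{JLS} for $C^s$ metrics. The proof below allows the slightly larger class $C^s_*$ at no cost.

\begin{thm}[$p$-harmonic coordinates] \label{mainthm}
Let $s>0$ and $1<p<\infty$, and suppose that $g$ is of class $C^s$, or merely $C^s_*$, in a chart around $x_0 \in M$. For each $\eps>0$ there is a $p$-harmonic coordinate system of class $C^{s+1}_*$ near $x_0$ in which $\abs{g_{jk}(x_0) - \delta_{jk}} < \eps$ for all $j,k$. Furthermore, every $p$-harmonic coordinate system near $x_0$ is of class $C^{s+1}_*$.
\end{thm}

The proofs in \cite{LS14, JLS} solve a Dirichlet problem for the degenerate equation \eqref{p_eq} and depend on the $C^{1+\beta}$ theory for such equations \cite{DiBenedetto, Manfredi}. The gradient of the solution is controlled by interpolation with an energy estimate, which takes different forms for $p<2$ and $p \geq 2$. Sharp regularity then needs three separate arguments: comparison with a frozen nonlinear equation for $s<1$, Calder\'on--Zygmund and Schauder estimates for $s=1$, and a Schauder bootstrap for $s>1$.

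The closest work to ours is that of Braun \cite{Braun}, who proves a Lorentzian analogue for noninteger $s$, allowing solutions that are a priori only Lipschitz. He avoids the degeneracy by truncating the equation with a nearest point projection, and we use this device as well. The truncated equation is treated there by the existence and regularity theory for strongly monotone equations, and the ranges $s<1$ and $s>1$ are handled by different methods.

None of these theories is needed for Theorem \ref{mainthm}. The gradient of a coordinate function stays locally close to a fixed nonzero vector. For such functions, \eqref{p_eq} is a constant coefficient equation plus a term whose Lipschitz constant in $\nabla u$ is as small as we please. Hence solutions can be found by the contraction principle, and at each scale they can be compared directly with harmonic functions. If the comparison is made modulo polynomials of degree at most $s$, it yields the class $C^{s+1}_*$ without differentiating the nonlinear equation. The only facts about elliptic equations that we use are the solvability of the constant coefficient Dirichlet problem in $W^{1,2}_0$, Weyl's lemma, and the mean value property.

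The individual ideas are classical. Measuring regularity by polynomial approximation in $L^2$, and the accompanying decay estimates, are due to Campanato \cite{Campanato64, Campanato65}. Comparison with the linearized equation is familiar from partial regularity \cite{Giaquinta} and from Savin's small perturbation theorem \cite{Savin}. Lemma \ref{lemma_nonlinear}(b) below is an elementary pointwise version of Bony's paralinearization \cite{Bony}. Our contribution is the observation that these ideas reduce the whole of Theorem \ref{mainthm} to one estimate, Proposition \ref{prop_linear}.

Section \ref{sec_coordinates} contains the proof of Theorem \ref{mainthm}. The known description of Zygmund spaces on which it relies is proved in Appendix \ref{sec_appendix} for completeness.

\section{$p$-harmonic coordinates} \label{sec_coordinates}

We work in an open set $\Omega \subset \mR^n$ and view $g$ as a map into the space of symmetric matrices. Equation \eqref{p_eq} reads
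\begin{equation} \label{A_eq}
\mdiv \mA(g,\nabla u) = 0, \qquad \mA(G,\xi) = (\det G)^{1/2} \abs{\xi}_G^{p-2} G^{-1} \xi,
\end{equation}
where $\abs{\xi}_G^2 = G^{-1}\xi \cdot \xi$. Let $\mO$ be the open set of pairs $(G,\xi)$ with $G$ positive definite and $\xi \neq 0$. We will use only the following property:
\begin{equation} \label{A_structure}
\text{in $\mO$, $\mA$ is smooth and $\partial_\xi \mA$ is symmetric positive definite.}
\end{equation}
Indeed, $\partial_\xi \mA$ is the Hessian in $\xi$ of $p^{-1}(\det G)^{1/2} \abs{\xi}_G^p$, and the Cauchy--Schwarz inequality gives
\[
\partial_\xi \mA(G,\xi) h \cdot h \geq \min\{1,p-1\} (\det G)^{1/2} \abs{\xi}_G^{p-2} \abs{h}_G^2.
\]
Theorem \ref{mainthm} will follow at once from the next statement about a single function.

\begin{thm}[$\mA$-harmonic functions] \label{thm_A}
Let $g$ be a metric of class $C^s_*$ in $\Omega$, where $s>0$.
\begin{enumerate}
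\item[(a)] Given $x_0 \in \Omega$, $\xi_0 \neq 0$ and $\eps>0$, equation \eqref{A_eq} has a $C^1$ solution near $x_0$ with $\abs{\nabla u(x_0) - \xi_0} < \eps$.
\item[(b)] Every $C^1$ solution of \eqref{A_eq} with nowhere vanishing gradient is of class $C^{s+1}_*$.
\end{enumerate}
\end{thm}

Put $B_r = B(0,r)$. We call a ball $B(x,r)$ \emph{admissible} if $x \in B_1$ and $0<r \leq 1$. Let $\mP_m$ denote the polynomials, possibly vector valued, of degree at most $m$. For a ball $B$ define
\[
\norm{f}_B = \Big( \frac{1}{\abs{B}} \int_B \abs{f}^2 \Big)^{1/2}, \qquad E_m(f,B) = \min_{P \in \mP_m} \norm{f-P}_B.
\]
Then $E_m(\,\cdot\,,B)$ is a seminorm, and $E_0(f,B) = \norm{f-f_B}_B$ where $f_B$ is the mean of $f$ over $B$. By Taylor's formula, if $B$ has radius $r$,
\begin{equation} \label{taylor}
E_m(f,B) \leq C r^{m+1} \sup_B \abs{\nabla^{m+1} f}.
\end{equation}

These seminorms characterize the Zygmund spaces. This goes back to Campanato \cite{Campanato64}; for versions that include integer $s$, see \cite{Greenwald, Triebel}.

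\begin{prop} \label{prop_campanato}
Let $m \geq 0$ be an integer and let $0<s<m+1$.
\begin{enumerate}
\item[(a)] If $f \in C^s_*$ near $\overline{B}_2$, then for some $K$ one has
\begin{equation} \label{camp_condition}
E_m(f,B(x,r)) \leq K r^s \quad \text{for all admissible } B(x,r).
\end{equation}
\item[(b)] If $f \in L^2(B_2)$ satisfies \eqref{camp_condition}, then $f \in C^s_*$ in $B_1$ and $\norm{f}_{L^\infty(B_1)} \leq C(K + \norm{f}_{L^2(B_2)})$, where $C = C(n,m,s)$.
\end{enumerate}
\end{prop}

We now come to the linear estimate.

\begin{prop} \label{prop_linear}
Let $a$ be a constant symmetric positive definite matrix, let $m \geq 0$ be an integer, and let $0<s<m+1$. There are $\kappa, C>0$, depending only on $n,a,m,s$, with the following property. Suppose that $v \in W^{1,2}(B_2)$ and $F \in L^2(B_2,\mR^n)$ satisfy $\mdiv(a \nabla v) = \mdiv F$, and that
\begin{equation} \label{F_condition}
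E_m(F,B) \leq \kappa E_m(\nabla v,B) + K r^s \quad \text{for all admissible } B = B(x,r).
\end{equation}
Then $\nabla v \in C^s_*$ in $B_1$, and $\norm{\nabla v}_{L^\infty(B_1)} \leq C(K + \norm{\nabla v}_{L^2(B_2)})$.
\end{prop}

\begin{proof}
Write $L = \mdiv(a \nabla \,\cdot\,)$. We first show that for each ball $B(x,r) \subset B_2$ and each $0<\theta \leq 1/2$,
\begin{multline} \label{decay}
E_m(\nabla v, B(x,\theta r)) \\
\leq C_0 \theta^{m+1} E_m(\nabla v, B(x,r)) + C_0 \theta^{-n/2} E_m(F,B(x,r)),
\end{multline}
where $C_0 = C_0(n,a,m)$. By translation and scaling we may take $B(x,r) = B_1$. Let $Q \in \mP_m$ be the best approximation to $F$ on $B_1$, and let $z \in W^{1,2}_0(B_1)$ solve $Lz = \mdiv(F-Q)$. Testing with $z$ gives
\[
\norm{\nabla z}_{B_1} \leq C E_m(F,B_1).
\]
The field $H = \nabla v - \nabla z$ satisfies $LH = \nabla \mdiv Q$. So for $\abs{\gamma} = m+1$ we have $L \partial^\gamma H = 0$, which says that $\partial^\gamma H$ is harmonic in the variables $a^{-1/2}x$. Fix $\phi \in C^\infty_c(B_{1/2})$ that is radial in these variables and has integral one. By the mean value property, for any $P \in \mP_m$,
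\[
\partial^\gamma H = \phi * \partial^\gamma H = (\partial^\gamma \phi) * (H-P) \quad \text{in } B_{1/2}.
\]
Hence $\abs{\nabla^{m+1} H} \leq C E_m(H,B_1)$ in $B_{1/2}$, and \eqref{taylor} yields
\begin{align*}
E_m(\nabla v,B_\theta) &\leq C \theta^{m+1} E_m(H,B_1) + \norm{\nabla z}_{B_\theta} \\
&\leq C \theta^{m+1} \big( E_m(\nabla v,B_1) + \norm{\nabla z}_{B_1} \big) + \theta^{-n/2} \norm{\nabla z}_{B_1}.
\end{align*}
This proves \eqref{decay}.

Choose $\theta$ with $C_0 \theta^{m+1-s} \leq 1/4$, and then $\kappa$ with $C_0 \kappa \theta^{-n/2-s} \leq 1/4$. Fix $x \in B_1$ and put $e(r) = r^{-s} E_m(\nabla v,B(x,r))$. By \eqref{F_condition} and \eqref{decay},
\[
e(\theta r) \leq \tfrac12 e(r) + CK, \qquad 0<r \leq 1.
\]
For $\theta \leq r \leq 1$ we have $e(r) \leq C \norm{\nabla v}_{L^2(B_2)}$. Iterating gives $e(r) \leq C(K + \norm{\nabla v}_{L^2(B_2)})$ for all $0<r \leq 1$, and Proposition \ref{prop_campanato}(b) finishes the proof.
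\end{proof}

To bring \eqref{A_eq} into this form, fix $(G_0,\xi_0) \in \mO$ and set
\[
a = \partial_\xi \mA(G_0,\xi_0), \qquad R(G,\xi) = a\xi - \mA(G,\xi).
\]
Then \eqref{A_eq} is the same as
\begin{equation} \label{R_eq}
\mdiv(a \nabla u) = \mdiv R(g,\nabla u).
\end{equation}
Since $\partial_\xi R(G_0,\xi_0) = 0$, for any prescribed $\kappa>0$ there are $\eta, N>0$ such that the compact convex set
\[
\mD = \{ (G,\xi) : \abs{G-G_0} \leq \eta, \ \abs{\xi-\xi_0} \leq \eta \}
\]
lies in $\mO$ and, in the operator norm,
\begin{equation} \label{R_bounds}
\abs{\partial_\xi R} \leq \kappa, \qquad \abs{\partial_G R} \leq N \qquad \text{in } \mD.
\end{equation}
The next lemma is what verifies \eqref{F_condition}. Its proof is just Taylor's formula.

\begin{lemma} \label{lemma_nonlinear}
Assume \eqref{R_bounds}. Let $f = (g,w) \colon B_2 \to \mD$ be measurable, and let $B = B(x,r)$ be admissible.
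\begin{enumerate}
\item[(a)] One has $E_0(R(f),B) \leq \kappa E_0(w,B) + N E_0(g,B)$.
\item[(b)] Let $m \geq 1$ and $m \leq s < m+1$. Suppose that $f$ maps a neighborhood of $\overline{B}_2$ into the interior of $\mD$ and is $C^\sigma$ there for all $\sigma<m$. Then, with $C$ independent of $B$,
\[
E_m(R(f),B) \leq \kappa E_m(w,B) + N E_m(g,B) + C r^s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By convexity $f_B \in \mD$, so $\abs{R(f) - R(f_B)} \leq \kappa \abs{w-w_B} + N \abs{g-g_B}$.

(b) Since $s<m+1$, we can choose $\sigma \in (m-1,m)$ so that $\sigma + \tau \geq s$, where $\tau = \min\{\sigma,1\}$. Let $P$ be the Taylor polynomial of $f$ at $x$ of degree $m-1$. Its coefficients are bounded independently of $x$, and in $B$ we have
\[
\abs{f-P} \leq C r^\sigma, \qquad \abs{f-f(x)} + \abs{P-f(x)} \leq C r^\tau.
\]
As $R(f)$ is bounded, it is enough to consider $r \leq r_0$. Here $r_0>0$ is chosen, independently of $x$, so that $P(B) \subset \mD$. Let $\Lambda = dR(f(x))$ be the derivative of $R$ at the point $f(x)$. In $B$,
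\[
R(f) - R(P) - \Lambda(f-P) = \int_0^1 \big[ dR(P+t(f-P)) - \Lambda \big] (f-P) \,dt,
\]
and the right hand side is at most $C r^{\tau+\sigma} \leq C r^s$ in size. The function $R(P) - \Lambda P$ has uniformly bounded derivatives of order $m+1$ in $B$, so \eqref{taylor} gives $E_m(R(P) - \Lambda P,B) \leq C r^{m+1}$. Therefore
\[
E_m(R(f),B) \leq E_m(\Lambda f,B) + C r^s.
\]
Finally, $\Lambda$ is a constant linear map, so $E_m(\Lambda f,B) \leq \kappa E_m(w,B) + N E_m(g,B)$ by \eqref{R_bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
In both parts we take $G_0 = g(x_0)$ and use the dilations
\[
g_\rho(x) = g(x_0+\rho x), \qquad u_\rho(x) = \rho^{-1} u(x_0+\rho x).
\]
They preserve equation \eqref{A_eq} and the values of the gradient.

(a) Fix $0<\alpha<\min\{s,1\}$, and let $\lambda$ be the least eigenvalue of $a$. Take $\kappa$ from Proposition \ref{prop_linear} for $m=0$ and the exponent $\alpha$, and decrease it so that $\kappa \leq \lambda/2$. Choose $\mD$ as in \eqref{R_bounds}. For small $\rho$, with constants independent of $\rho$ from now on,
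\[
\abs{g_\rho(x) - g_\rho(y)} \leq C \rho^\alpha \abs{x-y}^\alpha \quad \text{and} \quad \abs{g_\rho(x) - G_0} \leq \eta, \qquad x,y \in B_2.
\]
Let $\pi$ be the nearest point projection of $\mR^n$ onto $\{ \abs{\xi-\xi_0} \leq \eta \}$, which is $1$-Lipschitz. For $v \in W^{1,2}_0(B_2)$ put
\[
F(v) = R(g_\rho, \pi(\xi_0 + \nabla v)),
\]
and let $Tv \in W^{1,2}_0(B_2)$ solve $\mdiv(a \nabla Tv) = \mdiv F(v)$. The energy estimate and \eqref{R_bounds} give, in the norm of $L^2(B_2)$,
\begin{gather*}
\norm{\nabla(Tv - Tv')} \leq \lambda^{-1} \norm{F(v) - F(v')} \leq \tfrac12 \norm{\nabla(v-v')}, \\
\norm{\nabla T0} \leq \lambda^{-1} \norm{R(g_\rho,\xi_0) - R(G_0,\xi_0)} \leq C \rho^\alpha.
\end{gather*}
In the second line we subtracted a constant field, which has no divergence. Thus $T$ has a fixed point $v$, and $\norm{\nabla v}_{L^2(B_2)} \leq C \rho^\alpha$.

Since $\pi$ is $1$-Lipschitz, $E_0(\pi(\xi_0+\nabla v),B) \leq E_0(\nabla v,B)$. Lemma \ref{lemma_nonlinear}(a) therefore gives
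\[
E_0(F(v),B) \leq \kappa E_0(\nabla v,B) + C \rho^\alpha r^\alpha
\]
for admissible $B = B(x,r)$. By Proposition \ref{prop_linear}, $\nabla v$ is continuous in $B_1$ and $\abs{\nabla v} \leq C \rho^\alpha$ there. Fix $\rho$ so small that $C \rho^\alpha < \min\{\eta,\eps\}$. Then $\pi(\xi_0+\nabla v) = \xi_0+\nabla v$ in $B_1$. Hence $\xi_0 \cdot x + v$ is a $C^1$ solution of \eqref{R_eq} in $B_1$ for the metric $g_\rho$, and its gradient is within $\eps$ of $\xi_0$. Undoing the dilation proves (a).

(b) We use induction on the integer $m$ with $m \leq s<m+1$. Fix a point $x_0$ in the domain of $u$ and let $\xi_0 = \nabla u(x_0)$. Take $\kappa$ from Proposition \ref{prop_linear} for these $a,m,s$, and choose $\mD$ as in \eqref{R_bounds}. The map $f = (g,\nabla u)$ is continuous, so after a dilation we may assume that it sends a neighborhood of $\overline{B}_2$ into the interior of $\mD$.

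If $m=0$ we apply Lemma \ref{lemma_nonlinear}(a). If $m \geq 1$, the induction hypothesis says that $f \in C^\sigma$ for all $\sigma<m$, and we apply Lemma \ref{lemma_nonlinear}(b). As $E_m(g,B) \leq C r^s$ by Proposition \ref{prop_campanato}(a), in either case
\[
E_m(R(f),B) \leq \kappa E_m(\nabla u,B) + C r^s
\]
for admissible $B = B(x,r)$. Proposition \ref{prop_linear}, applied to \eqref{R_eq}, shows that $\nabla u \in C^s_*$ in $B_1$. Thus $u \in C^{s+1}_*$ near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In the given chart let $S = g(x_0)^{1/2}$. Apply Theorem \ref{thm_A}(a) with $\xi_0$ equal to each row of $S$ in turn. This produces a $C^1$ map $U = (u^1,\ldots,u^n)$ near $x_0$ with $p$-harmonic components, such that $DU(x_0)$ is as close to $S$ as we wish. By the inverse function theorem $U$ is a coordinate system near $x_0$. In these coordinates the metric at $x_0$ has the matrix
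\[
DU(x_0)^{-t} S^2 DU(x_0)^{-1},
\]
which is as close to the identity as we wish.

The components of any $p$-harmonic coordinate system, including $U$, are $C^1$ solutions of \eqref{A_eq} with nowhere vanishing gradient. They are of class $C^{s+1}_*$ by Theorem \ref{thm_A}(b).
\end{proof}

\begin{remark}
The inverse $V$ of a $p$-harmonic coordinate system $U$ is $C^{s+1}_*$ as well, for reasons unrelated to the equation. For noninteger $s$ this is the inverse function theorem in H\"older classes. For integer $s$ that theorem gives $V \in C^{s+1/2}$. Composition with $V$ then preserves $C^{s-1/2}$ and $C^{s+1/2}$, and hence their real interpolation space $C^s_*$. Smooth functions of $C^s_*$ functions are $C^s_*$ \cite[Chapter 13]{Taylor3}, so $(DU)^{-1} \in C^s_*$ and $DV = (DU)^{-1} \circ V \in C^s_*$.
\end{remark}

\appendix

\section{Polynomial approximation and Zygmund spaces} \label{sec_appendix}

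Both halves of Proposition \ref{prop_campanato} come down to the following bound for two geometric series, valid when $0<s<m+1$:
\begin{equation} \label{series}
\sum_{j \geq 0} 2^{-js} \min\{1,(2^j r)^{m+1}\} \leq C r^s, \qquad 0<r \leq 1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_campanato}]
(a) After multiplying by a cutoff we may assume that $f \in C^s_*(\mR^n)$. Then $f = \sum_j f_j$ with $f_j = \psi_j(D) f$, and Bernstein's inequality gives $\abs{\partial^\gamma f_j} \leq C 2^{j(\abs{\gamma}-s)}$ for $\abs{\gamma} \leq m+1$. By \eqref{taylor},
\[
E_m(f_j,B(x,r)) \leq C 2^{-js} \min\{1,(2^j r)^{m+1}\}.
\]
Now sum over $j$ and use \eqref{series}.

(b) Take $\phi \in C^\infty_c(B_1)$ with integral one and with vanishing moments of orders $1,\ldots,m$, and let $\phi_j = 2^{jn} \phi(2^j \,\cdot\,)$. In $B_1$ define $f_0 = \phi_0 * f$ and $f_j = (\phi_j - \phi_{j-1}) * f$ for $j \geq 1$. The kernel $\phi_j - \phi_{j-1}$ is supported in $B(0,2^{1-j})$, and convolution with it or with any of its derivatives annihilates $\mP_m$. Thus \eqref{camp_condition} for $j \geq 1$, and the Cauchy--Schwarz inequality for $j=0$, give
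\[
\abs{\partial^\gamma f_j} \leq C (K + \norm{f}_{L^2(B_2)}) 2^{j(\abs{\gamma}-s)} \quad \text{in } B_1, \qquad \abs{\gamma} \leq m+1.
\]
So $\sum_j f_j$ converges uniformly in $B_1$. Its partial sums are $\phi_j * f$, so its sum is $f$, and the $L^\infty$ bound follows. Finally, if $\chi \in C^\infty_c(B_1)$, then with constants depending also on $\chi$, $K$ and $f$,
\begin{align*}
\norm{\psi_k(D)(\chi f_j)}_{L^\infty} &\leq C \min\{ \norm{\chi f_j}_{L^\infty}, 2^{-k(m+1)} \norm{\chi f_j}_{C^{m+1}} \} \\
&\leq C 2^{-js} \min\{1, 2^{(j-k)(m+1)}\}.
\end{align*}
Summing over $j$ and using \eqref{series} with $r = 2^{-k}$ shows that $\chi f \in C^s_*(\mR^n)$.
\end{proof}

\end{document}
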